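\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{noitemsep,topsep=4pt}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
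\newcommand{\CU}{\mathcal{U}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\Cr}{\mathscr{C}}
\newcommand{\scal}[1]{\langle #1\rangle_\mu}

\title{A short proof that fractional Brownian motion\\ generates diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hairer and Li showed that a differential equation driven by a fractional Brownian motion of
Hurst index $H\in(\frac13,1)$, with coefficients depending on a fast Markov process, converges
after rescaling to a stochastic flow of Kunita type. We give a short proof of their theorem,
under slightly weaker hypotheses. The main point is to work in a filtration in which the whole
fractional path is known from the start. The memory of the noise is then harmless, and a single
martingale decomposition yields both tightness and the limit, on either side of $H=\frac12$.
\end{abstract}

\setcounter{tocdepth}{2}
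\tableofcontents

\section{Introduction}

This article concerns a slow variable which feels a fractional noise through rapidly oscillating
random coefficients. Such a variable is not Markovian, since the increments of the noise have
correlations that decay only like a power. If $H>\frac12$ and the coefficients have non-zero mean,
this memory survives in the limit of fast oscillations \cite{HL20}. In the remaining cases,
Hairer and Li \cite{HL22} discovered that it is lost: with the correct normalisation, the slow
variable converges to a diffusion. Our purpose is to give a simpler proof of that theorem.

\subsection{The model}

Fix $H\in(\frac13,1)$ and a two-sided $\R^m$-valued fractional Brownian motion $B$ with $B_0=0$,
whose components are independent and have increments of variance $|t-s|^{2H}$.
Let $(Y_t)_{t\in\R}$ be a measurable stationary Markov process on a Polish space $\CY$,
independent of $B$, with invariant measure $\mu$ and semigroup $P_t=e^{-t\CL}$.
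We write $\bar f=\int f\,d\mu$ and $\scal{f,g}=\int f\cdot g\,d\mu$.

Given a Schwartz function $\phi$ of integral $1$, set $\phi_\delta=\delta^{-1}\phi(\cdot/\delta)$
and $B^\delta=\phi_\delta*B$. We consider the random ordinary differential equation on $\R^d$
\begin{equation}\label{e:ODE}
\dot X^{\eps,\delta}_t=\eps^{\frac12-H}F(X_t^{\eps,\delta},Y_{t/\eps})\,\dot B^{\eps\delta}_t
+F_0(X_t^{\eps,\delta},Y_{t/\eps})\;,
\end{equation}
where $F$ is a $d\times m$ matrix with rows $F^1,\dots,F^d$. The limit $\delta\to0$ gives a meaning
to the equation driven by $B$ itself, and the diffusion appears when we then let $\eps\to0$.

\subsection{The result and earlier work}

The coefficients of the limit are described by the functional
\begin{equation}\label{e:Lambda}
\Lambda(k)=\begin{cases}
H(2H-1)\int_0^\infty \bigl(k(r)-k(0)\bigr)\,r^{2H-2}\,dr & \text{if } H<\frac12,\\[2pt]
\frac12k(0)&\text{if }H=\frac12,\\[2pt]
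H(2H-1)\int_0^\infty k(r)\,r^{2H-2}\,dr&\text{if }H>\frac12.
\end{cases}
\end{equation}
For $f,g\colon\CY\to\R^m$ we set
\begin{equation}\label{e:Sigma}
\sigma(f,g)=\Lambda\bigl(r\mapsto\scal{f,P_rg}\bigr)\;,\qquad
\Sigma_{ij}(x,\bar x)=\sigma\bigl(F^i(x,\cdot),F^j(\bar x,\cdot)\bigr)\;.
\end{equation}
The usual integral formulae for fractional powers show that
$\sigma(f,g)=\frac12\Gamma(2H+1)\scal{f,\CL^{1-2H}g}$, so $\Sigma$ is the matrix of \cite{HL22}.
We first state the theorem under hypotheses that are easy to write down.
The general version is Theorem~\ref{thm:general}.

\begin{theorem}[Hairer--Li]\label{thm:main}
Suppose that $P_t$ has a spectral gap on the space $\mathrm{Lip}(\CY)$ of bounded Lipschitz functions.
Suppose that the entries of $F$ and $F_0$ are $\CC^4$ maps from $\R^d$ to $\mathrm{Lip}(\CY)$, with
derivatives of order $0$ to $4$ of size $O((1+|x|)^{-\kappa})$ for some $\kappa>0$.
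If $H>\frac12$, suppose that $\bar F=0$. If $H<\frac12$, suppose that the $\alpha$-H\"older seminorm
of $Y$ on $[0,1]$ has all moments for each $\alpha<H$. Then the following hold for every $T>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\eps>0$ and $\alpha<H$, the solution $X^{\eps,\delta}$ converges in probability in
$\CC^\alpha([0,T])$ as $\delta\to0$. The flow of \eqref{e:ODE} converges in probability to a flow $\Phi^\eps$.
\item As $\eps\to0$, $\Phi^\eps$ converges in law to the flow of the It\^o equation
\begin{equation}\label{e:Kunita}
dX_t=W(X_t,dt)+G(X_t)\,dt+\bar F_0(X_t)\,dt\;,\qquad
G_i(x)=\sum_j\bigl(\partial^{(2)}_j\Sigma_{ji}\bigr)(x,x)\;,
\end{equation}
where $\partial^{(2)}$ acts on the second argument and $W$ is the centred Gaussian field with
\begin{equation}\label{e:covW}
\E\, W_i(x,t)W_j(\bar x,\bar t)=(t\wedge\bar t)\bigl(\Sigma_{ij}(x,\bar x)+\Sigma_{ji}(\bar x,x)\bigr)\;.
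\end{equation}
\end{enumerate}
Convergence of flows $\Phi_{s,t}(x)$ is uniform in $0\le s\le t\le T$ and locally uniform in $x$.
\end{theorem}

The proof in \cite{HL22} reduces the theorem, through rough path theory, to a study of
$J=\int f(Y)\,dB$ and of its iterated integrals $\JJ$. We use the same reduction, which goes back to
Kelly and Melbourne \cite{KM17}. The difference lies in the treatment of $J$ and $\JJ$, which takes up
most of \cite{HL22}. There, these objects are constructed from the general theory of Gaussian rough paths
and a decoupling argument. Their moments are bounded by singular integral estimates if $H<\frac12$,
and by a cumulant expansion and power counting for Feynman graphs if $H>\frac12$.
The limit of $J$ is found by two further arguments, one for each range of $H$. Finally, the limit of $\JJ$
is obtained from a martingale which involves the prediction of $B$ from its past, and whose remainder
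requires a long variance estimate.

Here the construction is one estimate in Fourier space, and the other steps all follow from
the identity \eqref{e:key} below. Its ingredients have precedents. Approximating a stationary sum by a
martingale is Gordin's method \cite{Gordin}. It was applied to iterated sums in \cite{KM16}, where it is shown
that a coboundary changes an iterated sum by an ergodic average; see also \cite{DOP,ZLW}.
The use of a martingale for the present model, and the separate treatment of the term $\bar f\cdot B$,
are due to \cite[Sec.~5.3]{HL22}. What we add is a choice of filtration which lets this method carry
the whole proof. Later articles on fractional multiscale systems, such as \cite{LPSY,LS,LT}, address
different limits, and we know of no other proof of Theorem~\ref{thm:main}.

\begin{remark}
The statement in \cite[Sec.~2.3]{HL22} is printed with the endpoint $H=1$ included, although the
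standing assumption and the proof given there have $H<1$. At the endpoint (i) is trivial and (ii) fails.
Indeed $B_t=tB_1$, so for $m=1$ and $F_0=0$ classical homogenisation, applied conditionally on $B_1$,
produces a diffusion run at the random speed $B_1^2$.
\end{remark}

\subsection{Idea of the proof}

Write $\CF^B$ and $\CF^Y$ for the $\sigma$-algebras generated by the entire paths of $B$ and $Y$, and let
\begin{equation}\label{e:filtration}
\CG_t=\CF^B\vee\sigma(Y_s:s\le t)\;.
\end{equation}
In this filtration nothing about $B$ has to be predicted. If $f$ is centred, the conditional expectation of
$\int_n^{n+1}f(Y)\,dB$ given $\CG_0$ is $\int_n^{n+1}(P_uf)(Y_0)\,dB_u$, which is exponentially small
whatever the value of $H$. At integer times, $J$ is therefore the sum of a martingale, a coboundary and
$\bar f\cdot B$. The last term is absent if $H>\frac12$ and grows more slowly than $\sqrt n$ if $H<\frac12$.

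From these three pieces we write down an explicit process obeying the same Chen relation as $\JJ$.
All sums appearing in it are martingales, again because $B$ is known in advance. Its difference from $\JJ$
is additive and stationary, so the ergodic theorem applies to it. The only quantity left to compute is the
mean of $\JJ$.

The article is organised as follows. Section~\ref{sec:precise} gives the general hypotheses and states what we
need to know about $J$ and $\JJ$. These are constructed in Section~\ref{sec:smooth} and bounded in
Section~\ref{sec:bounds}, and their limit is found in Section~\ref{sec:limit}.
Section~\ref{sec:flows} passes from integrals to flows. No result of \cite{HL22} is used.

\section{Assumptions and precise statements}\label{sec:precise}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\lesssim$ for an inequality up to a constant factor.
We set $\gamma=H\wedge\frac12$.

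\subsection{Assumptions on the fast variable and the coefficients}

Let $E$ be a Banach space of functions on $\CY$ containing the constants, and let
$p_\star>\max\{4d,3/(3\gamma-1)\}$ be finite.

\begin{assumption}\label{ass:Y}
The following hold for $f,g\in E$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item One has $\|f\|_{L^{p_\star}(\mu)}\lesssim\|f\|_E$. If $H\ge\frac12$ this holds for all finite exponents,
so that $p_\star$ may be taken as large as we wish.
\item If $H<\frac12$, then $\|f(Y_t)-f(Y_0)\|_{p_\star}\lesssim t^{\beta_\star}\|f\|_E$ for $t\in[0,1]$ and some
$\beta_\star>1-2H+1/p_\star$.
\item For some $c>0$, one has $\|P_tf-\bar f\|_{L^2(\mu)}\lesssim e^{-ct}\|f\|_E$.
\item For every $r\ge0$, $\frac1L\int_0^Lf(Y_u)g(Y_{u+r})\,du\to\scal{f,P_rg}$ in $L^1$ as $L\to\infty$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:F}
The entries of $F$ and $F_0$ are $\CC^4$ maps from $\R^d$ to $E$. Their derivatives of order $0$ to $4$ have
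norm $O((1+|x|)^{-\kappa})$ for some $\kappa>4d/p_\star$. If $H>\frac12$, then $\bar F=0$.
\end{assumption}

Let us check that these conditions follow from those of \cite[Sec.~2]{HL22}. That article works with Banach spaces
$E=E_0\subset E_1\subset\cdots$ such that multiplication is continuous from $E\times E_n$ to $E_{n+1}$.
If $H\ge\frac12$, every $E_n$ embeds into $L^2(\mu)$, and (1) follows from $f^{n+1}\in E_n$.
If $H<\frac12$, then $E_2\subset L^2(\mu)$, and (1) and (2) are assumed with $\beta_\star=H$ and
$p_\star>\max\{4d,12/(3H-1)\}$. The spectral gap assumed on $E_1$ gives (3).
Assumption~\ref{ass:F} is imposed with $16d$ in place of $4d$.

Regarding (4), the measure $\mu$ is taken in \cite{HL22} to be the only invariant measure. Then $Y$ is ergodic
and (4) is the ergodic theorem. Alternatively, (4) follows from a spectral gap on $E_2$, which is what
\cite[Sec.~5.1]{HL22} uses. Indeed $h=fP_rg-\scal{f,P_rg}$ is a centred element of $E_2$, and the covariance of
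the integrand in (4) at times $0$ and $u\ge r$ is $\E\bigl(f(Y_0)g(Y_r)(P_{u-r}h)(Y_r)\bigr)$, which tends to $0$.
The same checks apply in the setting of Theorem~\ref{thm:main}, with $E_n=\mathrm{Lip}(\CY)$,
$\beta_\star=\frac13$ and $p_\star$ large.

\subsection{Main results}

\begin{theorem}\label{thm:general}
The conclusions of Theorem~\ref{thm:main} are valid under Assumptions~\ref{ass:Y} and~\ref{ass:F}.
In \textup{(ii)}, the $n$-point motions also converge in law in $\CC^\alpha([0,T])$ for every $\alpha<\gamma-1/p_\star$.
\end{theorem}

Both assumptions are in force from now on. We fix $p<p_\star$, as close to $p_\star$ as we wish, such that
\begin{equation}\label{e:p}
p>4d\;,\qquad \kappa p>4d\;,\qquad \gamma-1/p>1/3\;.
\end{equation}
In particular $p>6$. If $H<\frac12$, we also fix $\beta$ with $1-2H<\beta<\min\{\frac12,\beta_\star-1/p_\star\}$.

Let $\CE$ be $E^m$ if $H\le\frac12$, and the subspace of its centred elements if $H>\frac12$.
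By (2) and (3), $\sigma$ is a bounded bilinear form on $\CE$. For $f,g\in\CE$ and $\delta>0$, set
\[
J^\delta_{s,t}(f)=\int_s^tf(Y_u)\cdot\dot B^\delta_u\,du\;,\qquad
\JJ^\delta_{s,t}(f,g)=\int_s^tJ^\delta_{s,v}(f)\;g(Y_v)\cdot\dot B^\delta_v\,dv\;.
\]
Then $J^\delta$ is additive in the time interval, and Chen's relation and the product rule read
\begin{align}
\JJ^\delta_{s,t}(f,g)-\JJ^\delta_{s,u}(f,g)-\JJ^\delta_{u,t}(f,g)&=J^\delta_{s,u}(f)\,J^\delta_{u,t}(g)\;,\label{e:Chen}\\
\JJ^\delta_{s,t}(f,g)+\JJ^\delta_{s,t}(g,f)&=J^\delta_{s,t}(f)\,J^\delta_{s,t}(g)\;.\label{e:product}
\end{align}
The substance of Theorem~\ref{thm:general} lies in the following statement about these scalar integrals.

\begin{theorem}\label{thm:scalar}
Let $\omega(t)=t^H$ for $t\le1$ and $\omega(t)=\sqrt t$ for $t\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item As $\delta\to0$, $J^\delta_{s,t}(f)$ and $\JJ^\delta_{s,t}(f,g)$ converge in $L^p$ and $L^{p/2}$ respectively.
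The limits, denoted by $J=J^0$ and $\JJ=\JJ^0$, do not depend on $\phi$.
\item Uniformly over $\delta\ge0$, $s\le t$ and $f,g\in\CE$,
\[
\|J^\delta_{s,t}(f)\|_p\lesssim\omega(t-s)\|f\|_E\;,\qquad
\|\JJ^\delta_{s,t}(f,g)\|_{p/2}\lesssim\omega(t-s)^2\|f\|_E\|g\|_E\;.
\]
\item For any finite family $(f_i)$ in $\CE$, as $\eps\to0$,
\[
\Bigl(\sqrt\eps\,J_{0,t/\eps}(f_i),\ \eps\,\JJ_{0,t/\eps}(f_i,f_j)\Bigr)_{i,j}
\longrightarrow\Bigl(W^i_t,\ \int_0^tW^i\,dW^j+t\,\sigma(f_i,f_j)\Bigr)_{i,j}
\]
in the sense of finite-dimensional distributions. Here $W$ is a Wiener process with covariance matrix
$\sigma(f_i,f_j)+\sigma(f_j,f_i)$, and the integral is It\^o's.
\end{enumerate}
\end{theorem}

The three parts are proved in the next three sections.

\section{Convergence of the mollified integrals}\label{sec:smooth}

Let $R_\delta$ be the covariance function of one component of $\dot B^\delta$.
The functional $\Lambda$ enters through the following lemma.

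\begin{lemma}\label{lem:kernel}
Let $k\colon\R_+\to[-1,1]$ be continuous and supported in $[0,L]$. If $H<\frac12$, assume also that
$|k(r)-k(0)|\le r^\beta$. Then $\int_0^\infty kR_\delta\,dr$ converges to $\Lambda(k)$ as $\delta\to0$.
For fixed $L$, it is bounded uniformly over $k$ and $\delta>0$.
\end{lemma}

\begin{proof}
We have $R_\delta=\frac12(\psi_\delta*|\cdot|^{2H})''$, where $\psi=\phi*\phi(-\,\cdot)$ is an even Schwartz function of
integral $1$. If $H=\frac12$, then $R_\delta=\psi_\delta$ and the claim is clear.

Otherwise $R_\delta(r)\to H(2H-1)r^{2H-2}$ for each $r>0$, since $|\cdot|^{2H}$ is smooth away from the origin.
The continuous function $\delta\mapsto|R_\delta(1)|$ thus has a limit at $0$, and it is at most
$R_\delta(0)=\delta^{2H-2}R_1(0)$, so it is bounded. By scaling,
\[
|R_\delta(r)|=r^{2H-2}|R_{\delta/r}(1)|\lesssim r^{2H-2}\;.
\]
If $H>\frac12$, we conclude by dominated convergence. If $H<\frac12$, then $(\psi_\delta*|\cdot|^{2H})'$ vanishes at
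$0$ and at infinity, so $\int_0^\infty R_\delta\,dr=0$. We may then replace $k$ by $k-k(0)$ and conclude in the same way.
\end{proof}

We next consider deterministic integrands $a,b\colon[s,t]\to\R^m$. Define $I^\delta_{s,t}(a)$ and $\II^\delta_{s,t}(a,b)$
like $J^\delta$ and $\JJ^\delta$, with $a,b$ in place of $f(Y_\cdot),g(Y_\cdot)$. Note that
\begin{equation}\label{e:mean}
\E\,\II^\delta_{s,t}(a,b)=\int_0^\infty k(r)R_\delta(r)\,dr\;,\qquad
k(r)=\int_s^{s\vee(t-r)}a(u)\cdot b(u+r)\,du\;.
\end{equation}
Let $\CU=\CC^\beta([0,1])$ if $H<\frac12$ and $\CU=L^2([0,1])$ otherwise. Write $|a|_{s,t}$ for the norm in $\CU$ of
$r\mapsto a(s+r(t-s))$.

\begin{proposition}\label{prop:local}
Let $|a|_{s,t}$ and $|b|_{s,t}$ be finite and let $\bar p\in[1,\infty)$. Then $I^\delta_{s,t}(a)$ and $\II^\delta_{s,t}(a,b)$
converge in $L^{\bar p}$ as $\delta\to0$, to limits not depending on $\phi$. Uniformly over $\delta>0$ and $s<t$,
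\[
\|I^\delta_{s,t}(a)\|_{\bar p}\lesssim|t-s|^H|a|_{s,t}\;,\qquad
\|\II^\delta_{s,t}(a,b)\|_{\bar p}\lesssim|t-s|^{2H}|a|_{s,t}|b|_{s,t}\;.
\]
\end{proposition}

\begin{proof}
By self-similarity we may take $[s,t]=[0,1]$ and $a,b$ in the unit ball of $\CU$, extended by zero.
Lemma~\ref{lem:kernel} takes care of the mean \eqref{e:mean}.

For the fluctuations we use the spectral representation of $\dot B$, as in \cite{PT,Major}. Its spectral measure is
$\nu(d\xi)=c_H|\xi|^{1-2H}d\xi$. With $K(u,v)=\mathbf 1_{u<v}\,a(u)\otimes b(v)$, the variables $I^\delta$ and
$\II^\delta-\E\II^\delta$ are the single and double Wiener--It\^o integrals of
\[
\hat a(-\xi)\,\hat\phi(\delta\xi)\qquad\text{and}\qquad\hat K(-\xi,-\eta)\,\hat\phi(\delta\xi)\,\hat\phi(\delta\eta)\;.
\]
The $L^{\bar p}$ norm of such an integral is at most a constant times the norm of its kernel in $L^2(\nu)$ or
$L^2(\nu\otimes\nu)$. Moreover $\hat\phi$ is bounded and continuous with $\hat\phi(0)=1$. By dominated convergence,
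it remains to show that
\begin{equation}\label{e:Fourier}
\|\hat a\|_{L^2(\nu)}+\|\hat K\|_{L^2(\nu\otimes\nu)}\lesssim1\;.
\end{equation}

Let $H\ge\frac12$. Any $h$ supported in $[0,1]$ satisfies $\|\hat h\|_{L^2(\nu)}\lesssim\|h\|_{L^2}$: use
$|\hat h|\le\|h\|_{L^2}$ for $|\xi|\le1$ and Plancherel's theorem for $|\xi|>1$. Applying this in each variable
gives \eqref{e:Fourier}.

Let $H<\frac12$. The function $K$ is $\beta$-H\"older on a triangle and vanishes outside it. Since $2\beta<1$, it follows that
$\|K(\cdot+z)-K\|_{L^2}^2\lesssim1\wedge|z|^{2\beta}$. With $\zeta=(\xi,\eta)$, Plancherel's theorem gives
\[
\|\hat K\|_{L^2(\nu\otimes\nu)}^2\lesssim\int_{\R^2}|\zeta|^{2(1-2H)}|\hat K(\zeta)|^2\,d\zeta
=C\int_{\R^2}\frac{\|K(\cdot+z)-K\|^2_{L^2}}{|z|^{2+2(1-2H)}}\,dz\lesssim1\;,
\]
because $0<1-2H<\beta$. In the same way,
$\|\hat a\|^2_{L^2(\nu)}\lesssim\int_\R(1\wedge|z|^{2\beta})|z|^{2H-2}\,dz<\infty$.
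\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}\textup{(a)}]
Uniformly over intervals of bounded length, we have
\begin{equation}\label{e:pathY}
\bigl\|\,|f(Y_\cdot)|_{s,t}\bigr\|_{p_\star}\lesssim\|f\|_E\;.
\end{equation}
This follows from Minkowski's inequality if $H\ge\frac12$ and from Kolmogorov's criterion if $H<\frac12$.
(Passing to the continuous modification of $f(Y_\cdot)$ does not affect integrals in time.)
We apply Proposition~\ref{prop:local} conditionally on $Y$ and conclude by dominated convergence.
\end{proof}

The same argument shows that, for $\delta\ge0$ and $|t-s|\le1$,
\begin{equation}\label{e:short}
\|J^\delta_{s,t}(f)\|_{p_\star}\lesssim|t-s|^H\|f\|_E\;,\qquad
\|\JJ^\delta_{s,t}(f,g)\|_{p_\star/2}\lesssim|t-s|^{2H}\|f\|_E\|g\|_E\;.
\end{equation}

\section{Moment bounds at large times}\label{sec:bounds}

In this section $f$ and $g$ lie in the unit ball of $\CE$. All bounds are uniform in $\delta\ge0$, which we
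drop from the notation. We write $\theta$ for the unit time shift, acting on functionals of $Y$ and of the
increments of $B$. It preserves laws and carries $\CG_n$ to $\CG_{n+1}$.

\subsection{The first-order process}

\begin{lemma}\label{lem:decay}
There is $c'>0$ such that $\|\E(J_{n,n+1}(f)\,|\,\CG_0)\|_p\lesssim e^{-c'n}$ for all centred $f$ and all $n\ge0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:scalar}(a) it suffices to treat $\delta>0$. The conditional expectation then equals
$\int_n^{n+1}(P_uf)(Y_0)\cdot\dot B^\delta_u\,du$, so its second moment is
\[
2\int_0^\infty k(r)R_\delta(r)\,dr\;,\qquad k(r)=\int_n^{n+(1-r)_+}\scal{P_uf,P_{u+r}f}\,du\;.
\]
The function $k$ is continuous, and $|k|\lesssim e^{-cn}$ by Assumption~\ref{ass:Y}(3). If $H<\frac12$, then
\[
\|P_{u+r}f-P_uf\|_{L^2(\mu)}\le\|f(Y_r)-f(Y_0)\|_2\lesssim r^\beta\;,
\]
whence $|k(r)-k(0)|\lesssim e^{-cn}r^\beta$. By Lemma~\ref{lem:kernel}, the second moment is $O(e^{-cn})$.
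The $L^{p_\star}$ norm is bounded by \eqref{e:short}, and we interpolate.
\end{proof}

For integers $n$ and $s\le t$, set
\[
\chi_n=\sum_{k\ge n}\E\bigl(J_{k,k+1}(f-\bar f)\,\big|\,\CG_n\bigr)\;,\qquad V_{s,t}=J_{s,t}(\bar f)\;,
\]
and define $M$ by
\begin{equation}\label{e:Gordin}
J_{s,t}(f)=M_{s,t}+V_{s,t}-(\chi_t-\chi_s)\;.
\end{equation}
By Lemma~\ref{lem:decay}, $\chi_n=\theta^n\chi_0$ is bounded in $L^p$. The increment
$M_{n,n+1}=J_{n,n+1}(f-\bar f)+\chi_{n+1}-\chi_n$ is $\CG_{n+1}$-measurable and has zero conditional mean given $\CG_n$.
Hence $M_{0,n}$ is a martingale with stationary increments in $L^p$.

A prime will indicate that $f$ is replaced by $g$. We abbreviate $J=J(f)$ and $\JJ=\JJ(f,g)$, and we set
$\VV=\JJ(\bar f,\bar g)$. The processes $V$ and $\VV$ vanish if $H>\frac12$. Otherwise
Proposition~\ref{prop:local} applies to them with constant integrands. In all cases,
\begin{equation}\label{e:V}
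\|V_{s,t}\|_p\lesssim|t-s|^\gamma\;,\qquad\|\VV_{s,t}\|_{p/2}\lesssim|t-s|^{2\gamma}\;.
\end{equation}
We recall Burkholder's inequality \cite{Burkholder} in the form
\begin{equation}\label{e:Burkholder}
\Bigl\|\sum_k\eta_k\Bigr\|_{\bar p}^2\lesssim\sum_k\|\eta_k\|_{\bar p}^2\;,
\end{equation}
valid for martingale differences $\eta_k$ and $\bar p\ge2$. Setting $N=M+V$, we deduce that for $n\ge1$,
\begin{equation}\label{e:first}
\|M_{0,n}\|_p+\|N_{0,n}\|_p+\|J_{0,n}\|_p\lesssim\sqrt n\;.
\end{equation}

\subsection{The second-order process}

\begin{lemma}\label{lem:key}
There is a random variable $A$ with $\|A\|_{p/2}\lesssim1$ such that, for all integers $s\le t$,
\begin{equation}\label{e:key}
\JJ_{s,t}=\sum_{k=s}^{t-1}N_{s,k}M'_{k,k+1}+\sum_{k=s}^{t-1}M_{k,k+1}V'_{k,t}+\VV_{s,t}
-N_{s,t}\chi'_t+\chi_sJ'_{s,t}+\sum_{k=s}^{t-1}\theta^kA\;.
\end{equation}
\end{lemma}

\begin{proof}
Apply the operation $Q\mapsto Q_{s,t}-Q_{s,u}-Q_{u,t}$ to the first five terms on the right. The results are, in order,
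\[
N_{s,u}M'_{u,t}\;,\quad M_{s,u}V'_{u,t}\;,\quad V_{s,u}V'_{u,t}\;,\quad
-N_{s,u}(\chi'_t-\chi'_u)\;,\quad-(\chi_u-\chi_s)J'_{u,t}\;.
\]
By \eqref{e:Gordin}, the first four add up to $N_{s,u}J'_{u,t}$ and all five add up to $J_{s,u}J'_{u,t}$.
In view of \eqref{e:Chen}, the difference $A_{s,t}$ between $\JJ_{s,t}$ and these five terms satisfies
$A_{s,t}=A_{s,u}+A_{u,t}$. Moreover $A_{k,k+1}=\theta^kA_{0,1}$, so we take $A=A_{0,1}$.
Its norm is bounded by \eqref{e:short} and H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}\textup{(b)}]
By stationarity we take $s=0$. The case $t\le1$ is \eqref{e:short}. Let $t=n$ be a positive integer, so that the bound on
$J$ is \eqref{e:first}. The first two sums in \eqref{e:key} are sums of martingale differences. For the second one this is
because $V'_{k,n}$ is $\CF^B$-measurable, hence $\CG_k$-measurable. Each summand is $O(\sqrt n)$ in $L^{p/2}$, so both sums are
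$O(n)$ by \eqref{e:Burkholder}. The other terms are $O(n)$ by \eqref{e:V}, \eqref{e:first} and the triangle inequality.
Finally, for $n=\lfloor t\rfloor\ge1$, the relations \eqref{e:Chen} and \eqref{e:short} give
\begin{equation}\label{e:round}
\|J_{0,t}-J_{0,n}\|_p\lesssim1\;,\qquad\|\JJ_{0,t}-\JJ_{0,n}\|_{p/2}\lesssim\sqrt n\;,
\end{equation}
which covers non-integer times.
\end{proof}

\section{Identifying the limit}\label{sec:limit}

In this section $\delta=0$. Let $\CI$ be the $\sigma$-algebra of $\theta$-invariant events in $\CF^B\vee\CF^Y$.
It is trivial when $Y$ is mixing. Our assumptions do not guarantee this, but conditioning on $\CI$ costs little.

\subsection{The mean of the second-order process}

\begin{lemma}\label{lem:invariant}
Up to null sets, $\CI\subset\CG_0$ and $\CI\subset\CF^Y$.
\end{lemma}

\begin{proof}
If $Q\in L^2$ is invariant, then $\|Q-\E(Q\,|\,\CG_n)\|_2$ does not depend on $n$ and tends to $0$ as $n\to\infty$.
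This proves the first inclusion.

Since $H<1$, the correlations between increments of $B$ vanish at infinity. As $B$ is Gaussian, $\theta$ is therefore mixing on
$\CF^B$ \cite[Ch.~14]{CFS}. Let $a$ be bounded and $\CF^Y$-measurable, and let $b$ be bounded, centred and $\CF^B$-measurable.
By independence,
\[
\bigl|\E\bigl(ab\;\theta^n(ab)\bigr)\bigr|\le\|a\|_\infty^2\,\bigl|\E(b\;\theta^nb)\bigr|\to0\;.
\]
The ergodic averages of $ab$ thus tend to $0$ in $L^2$, which means that $\E(ab\,|\,\CI)=0$. Such products span a dense subspace of the
orthogonal complement of $L^2(\CF^Y)$, and the second inclusion follows.
\end{proof}

\begin{lemma}\label{lem:mean}
For $f,g\in\CE$, one has $\frac1n\E(\JJ_{0,n}(f,g)\,|\,\CI)\to\sigma(f,g)$ in $L^1$.
\end{lemma}

\begin{proof}
We first condition on $\CF^Y$, using \eqref{e:mean} and Lemma~\ref{lem:kernel}, and then on $\CI\subset\CF^Y$. This gives
\[
\frac1n\E(\JJ_{0,n}(f,g)\,|\,\CI)=\Lambda(k_n)\;,\qquad
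k_n(r)=\E\Bigl(\frac1n\int_0^{(n-r)_+}f(Y_u)\cdot g(Y_{u+r})\,du\,\Big|\,\CI\Bigr)\;.
\]
For each $r$, Assumption~\ref{ass:Y}(4) shows that $k_n(r)\to\scal{f,P_rg}$ in $L^1$. This settles the case $H=\frac12$.
If $H<\frac12$, then $\|k_n(r)-k_n(0)\|_1\lesssim1\wedge r^\beta$ by Assumption~\ref{ass:Y}(2).
If $H>\frac12$, we condition the integrand on $\CG_u\supset\CI$ and find that
$\|k_n(r)\|_1\le\|f\cdot P_rg\|_{L^1(\mu)}\lesssim e^{-cr}$.
Both bounds are uniform in $n$, so dominated convergence applies in \eqref{e:Lambda}.
\end{proof}

\subsection{Joint convergence of the two processes}

We use the martingale central limit theorem \cite[Thm~7.1.4]{EK} together with the convergence theorem for stochastic
integrals \cite[Thm~2.2]{KP}, in the following form. Let $M^\eps$ be square integrable vector-valued c\`adl\`ag martingales
started at $0$. Suppose that, for each $t$, the expectation of the largest jump on $[0,t]$ tends to $0$ and
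$[M^\eps]_t\to tC$ in $L^1$, with $C$ a deterministic matrix. Then $(M^\eps,\int M^\eps_-\otimes dM^\eps)$ converges in law in
Skorokhod space to $(W,\int W\otimes dW)$, where $W$ is a Wiener process with covariance $C$.

\begin{proof}[Proof of Theorem~\ref{thm:scalar}\textup{(c)}]
Let $f,g$ be two members of the family. We claim that
\begin{equation}\label{e:reduced}
J_{0,n}=M_{0,n}+o(\sqrt n)\;,\qquad
\JJ_{0,n}=\sum_{k=0}^{n-1}M_{0,k}M'_{k,k+1}+\sum_{k=0}^{n-1}\theta^kA+o(n)\;,
\end{equation}
with errors measured in $L^p$ and $L^{p/2}$ respectively. If $H\neq\frac12$, then $V_{0,n}=o(\sqrt n)$ and $\VV_{0,n}=o(n)$,
so this follows from \eqref{e:Gordin}, \eqref{e:key} and \eqref{e:Burkholder}. If $H=\frac12$, we exchange the roles of $B$ and $Y$
and take $\CG_n=\CF^Y\vee\sigma(B_t-B_s:s,t\le n)$ for the rest of this proof. Then $\CI\subset\CG_0$ still holds, and the
Wiener integral $J$ is itself a martingale. The proof of Lemma~\ref{lem:key}, with $M=J$ and with $V$, $\VV$ and $\chi$ equal to zero,
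gives \eqref{e:reduced} without errors.

Since $\CI\subset\CG_0$, martingale differences have zero conditional mean given $\CI$. Hence \eqref{e:reduced},
\eqref{e:product} and Lemma~\ref{lem:mean} yield
\begin{align*}
\E(A\,|\,\CI)&=\lim_{n\to\infty}\tfrac1n\E(\JJ_{0,n}\,|\,\CI)=\sigma(f,g)\;,\\
\E(M_{0,1}M'_{0,1}\,|\,\CI)&=\lim_{n\to\infty}\tfrac1n\E(M_{0,n}M'_{0,n}\,|\,\CI)
=\lim_{n\to\infty}\tfrac1n\E(J_{0,n}J'_{0,n}\,|\,\CI)=\sigma(f,g)+\sigma(g,f)\;.
\end{align*}
By the ergodic theorem, $\frac1n\sum_{k<n}\theta^kA$ and $\frac1n\sum_{k<n}M_{k,k+1}M'_{k,k+1}$ converge in $L^1$ to these two constants.
The largest jump on $[0,t]$ of $M^\eps_s=\sqrt\eps\,M_{0,\lfloor s/\eps\rfloor}$ has $L^p$ norm $O(\eps^{1/2-1/p})$.
The limit theorem just quoted thus applies to the vector of these martingales, and we conclude by
\eqref{e:reduced} and \eqref{e:round}.
\end{proof}

\section{Convergence of the flows}\label{sec:flows}

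As in \cite{KM17,HL22}, we view \eqref{e:ODE} as an equation driven by a path of vector fields.
Let $\CB$ be the space of $\CC^3$ vector fields on $\R^d$ whose derivatives of order $0$ to $3$ vanish at infinity,
with the maximum norm. Let $\CB_2$ be the completion of $\CB\otimes\CB$ for the maximum norm of all derivatives
$\partial_x^k\partial_{\bar x}^\ell$ with $|k|,|\ell|\le3$. This is the injective tensor norm, which is admissible in the sense of
\cite[Sec.~3.1]{KM17}. We write $\Cr^\alpha$ for the complete metric space of pairs $\Z=(Z,\ZZ)$ on $[0,T]$ with values in
$\CB\oplus\CB_2$ which satisfy Chen's relation and are H\"older of orders $\alpha$ and $2\alpha$.

The evaluation map $e\colon\R^d\to L(\CB,\R^d)$, $e(x)Z=Z(x)$, is bounded along with its first two derivatives, and its second
derivative is Lipschitz. We may therefore use the basic theorem on rough differential equations \cite{Lyons98}, \cite[Ch.~8]{FH}.
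See \cite[Sec.~3]{KM17} for the present setting and \cite{Lyons94} for the case $\alpha>\frac12$.

\begin{proposition}\label{prop:RDE}
Let $\alpha\in(\frac13,1)$ and $\bar\alpha=\alpha\vee\frac23$. For $\Z\in\Cr^\alpha$ and $D\in\CC^{\bar\alpha}([0,T],\CB)$, the equation
$dX=e(X)\,d\Z+e(X)\,dD$ has a unique solution from each initial time and point $x$.
The solution is a locally Lipschitz function of $(x,\Z,D)$ with values in $\CC^\alpha$, uniformly in the initial time.
Uniformly in $u\le v$, it satisfies
\begin{equation}\label{e:Davie}
X^i_v-X^i_u=Z^i_{u,v}(X_u)+D^i_{u,v}(X_u)+\sum_j\bigl(\partial^{(2)}_j\ZZ^{ji}_{u,v}\bigr)(X_u,X_u)+o(v-u)\;.
\end{equation}
It is the classical solution if $\dot Z,\dot D\in L^q([0,T],\CB)$ for some $q>2$ and $\ZZ$ is the iterated integral of $Z$.
\end{proposition}

In particular the flow depends continuously on $(\Z,D)$, so it is enough to prove convergence of the drivers.

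\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{The drivers.} The process $\tilde B_t=\eps^{-H}B_{\eps t}$ has the law of $B$, and
$\eps^{\frac12-H}\dot B^{\eps\delta}_t=\eps^{-\frac12}\dot{\tilde B}^\delta_{t/\eps}$. Claim (i) concerns a fixed $\eps$ and claim (ii)
concerns laws, so we may rename $\tilde B$ as $B$. Then \eqref{e:ODE} is the equation driven by
\[
Z^{\eps,\delta}_{s,t}=\sqrt\eps\int_{s/\eps}^{t/\eps}F(\cdot,Y_u)\dot B^\delta_u\,du\;,\qquad
D^\eps_{s,t}=\int_s^tF_0(\cdot,Y_{u/\eps})\,du\;,
\]
and by the iterated integral $\ZZ^{\eps,\delta}$ of $Z^{\eps,\delta}$.

Let $q=p/2$, and let $w$ and $\hat\CB\subset\CB$ be the weight and the Sobolev space of Appendix~\ref{app}.
By Assumption~\ref{ass:F} and Fubini's theorem, $y\mapsto F_0(\cdot,y)$ and the columns of $y\mapsto F(\cdot,y)$ belong to $L^q(\mu;\hat\CB)$,
and their weak derivatives in $x$ are the $E$-valued ones. The drivers are therefore Bochner integrals in $\hat\CB$, and
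\begin{equation}\label{e:eval}
\begin{aligned}
\partial^kZ^{\eps,\delta}_{s,t}(x)^i&=\sqrt\eps\,J^\delta_{s/\eps,t/\eps}\bigl(\partial^kF^i(x,\cdot)\bigr)\;,\\
\partial_x^k\partial^\ell_{\bar x}\ZZ^{\eps,\delta}_{s,t}(x,\bar x)^{ij}
&=\eps\,\JJ^\delta_{s/\eps,t/\eps}\bigl(\partial^kF^i(x,\cdot),\partial^\ell F^j(\bar x,\cdot)\bigr)\;.
\end{aligned}
\end{equation}
These identities hold almost surely for each $x,\bar x$ if $|k|,|\ell|\le3$, and for almost all $x,\bar x$ if $|k|,|\ell|\le4$.

The drifts $D^\eps$ satisfy the first bound of Lemma~\ref{lem:tight} with $\alpha_0=1$ and $\bar p=p$, so they are tight in
$\CC^{\bar\alpha}([0,T],\CB)$ for all $\bar\alpha<1-1/p$. By Assumption~\ref{ass:Y}(4) with $g=1$, they converge there in probability
to $t\mapsto t\bar F_0$.

\smallskip
\emph{The limit $\delta\to0$.} Fix $\eps>0$ and $\alpha\in(\frac13,H)$. We first show that $(\Z^{\eps,\delta})_{\delta>0}$ is tight in $\Cr^\alpha$.
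If $H\ge\frac12$, then \eqref{e:eval} and Theorem~\ref{thm:scalar}(b) give the hypotheses of Lemma~\ref{lem:tight} with $\alpha_0=H$,
$\bar p=p$ and $C(x)$ a multiple of $(1+|x|)^{-\kappa}$. This suffices, since $p$ is arbitrarily large.
If $H<\frac12$, we argue conditionally on $Y$. Proposition~\ref{prop:local} gives the hypotheses with $\alpha_0=H$, any $\bar p$, and $C(x)$ a multiple of
\[
\sum_{|k|\le4}\|\partial^kF(x,Y_\cdot)\|_{\CC^\beta([0,T/\eps])}\;.
\]
By \eqref{e:pathY} we have $\E\|wC\|_{L^q}^q<\infty$, so the lemma applies for almost every $Y$.

We now use an argument of Gy\"ongy and Krylov \cite{GK}. The values of $Z$ and $\ZZ$ at rational arguments separate the points of $\Cr^\alpha$.
For $\Z^{\eps,\delta}$ they converge in probability, also conditionally on $Y$, by Proposition~\ref{prop:local}.
Every limit law of the pair $(\Z^{\eps,\delta},\Z^{\eps,\delta'})$ as $\delta,\delta'\to0$ is therefore carried by the diagonal.
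Hence $\Z^{\eps,\delta}$ is Cauchy in probability, a property which survives averaging over $Y$.
It converges in $\Cr^\alpha$ to a limit $\Z^\eps$, which satisfies \eqref{e:eval} with $\delta=0$ for $|k|,|\ell|\le3$.
Claim (i) follows from Proposition~\ref{prop:RDE}, with $\Phi^\eps$ the flow driven by $(\Z^\eps,D^\eps)$.

\smallskip
\emph{The limit $\eps\to0$.} Let $\alpha\in(\frac13,\gamma-1/p)$. We have $\sqrt\eps\,\omega(h/\eps)\lesssim h^\gamma$ for $\eps\le1$ and $h\le T$.
By Theorem~\ref{thm:scalar}(b) and Lemma~\ref{lem:tight}, the whole family $(\Z^{\eps,\delta})_{\eps\le1,\,\delta>0}$ is tight in $\Cr^\alpha$,
and hence so is $(\Z^\eps)_{\eps\le1}$. Theorem~\ref{thm:scalar}(c), \eqref{e:eval} and Chen's relation determine the law of any limit point.
Thus $\Z^\eps$ converges in law to the rough path given by
\begin{gather*}
Z_{s,t}(x)=W(x,t)-W(x,s)\;,\qquad\ZZ_{s,t}=\WW_{s,t}+(t-s)\Sigma\;,\\
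\partial^\ell_{\bar x}\WW_{s,t}(x,\bar x)=\int_s^tZ_{s,r}(x)\otimes\partial^\ell W(\bar x,dr)\;,\qquad|\ell|\le3\;,
\end{gather*}
with $W$ as in \eqref{e:covW}. By Proposition~\ref{prop:RDE}, the flows and the $n$-point motions converge in law to those driven by
$\Z$ and $t\mapsto t\bar F_0$.

It remains to show that a solution $X$ of this rough equation solves \eqref{e:Kunita}. It is adapted to the filtration of $W$.
Sum \eqref{e:Davie} over a partition whose mesh tends to $0$. The terms $Z_{u,v}(X_u)$ give the It\^o integral $\int W(X_u,du)$,
and the terms involving $\Sigma$ and $D$ give $\int(G+\bar F_0)(X_u)\,du$. Since $\WW_{u,v}$ is independent of the past up to time $u$,
the remaining terms $(\partial^{(2)}_j\WW^{ji}_{u,v})(X_u,X_u)$ are martingale differences of variance $O(|v-u|^2)$, and their sum tends to $0$ in $L^2$.
Finally, $\Sigma$ has bounded derivatives up to order $4$ in each variable, because $\sigma$ is bounded on $\CE$.
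Equation \eqref{e:Kunita} therefore has a unique solution \cite[Sec.~3.4]{Kunita}, and (ii) follows.
\end{proof}

\appendix
\section{A tightness criterion}\label{app}

Let $q=p/2$ and $w(x)=(1+|x|)^{\kappa/2}$. By \eqref{e:p}, we have $q>2d$ and $w\,(1+|\cdot|)^{-\kappa}\in L^q(\R^d)$.
Let $\hat\CB$ be the Sobolev space of vector fields, and $\hat\CB_2$ the completion of $\hat\CB\otimes\hat\CB$, defined by the norms
\[
\|Z\|_{\hat\CB}=\sum_{|k|\le4}\|w\,\partial^kZ\|_{L^q(\R^d)}\;,\qquad
\|\ZZ\|_{\hat\CB_2}=\sum_{|k|,|\ell|\le4}\|(w\otimes w)\,\partial_x^k\partial_{\bar x}^\ell\ZZ\|_{L^q(\R^{2d})}\;.
\]
Note that $\|Z\otimes Z'\|_{\hat\CB_2}=\|Z\|_{\hat\CB}\|Z'\|_{\hat\CB}$. Since $q>2d$, Morrey's inequality on unit balls shows that the derivatives
with $|k|,|\ell|\le3$ are equicontinuous on bounded subsets of these spaces. Since $w\to\infty$, they are also uniformly small at infinity.
The inclusions $\hat\CB\subset\CB$ and $\hat\CB_2\subset\CB_2$ are therefore compact.

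\begin{lemma}\label{lem:tight}
Consider a family of random $\hat\CB$-valued indefinite Bochner integrals $Z$ on $[0,T]$, with iterated integrals $\ZZ$.
Let $\bar p\ge p$ and let $C$ be a function with $wC\in L^q(\R^d)$. Suppose that every member of the family satisfies
\[
\|\partial^kZ_{s,t}(x)\|_{\bar p}\le C(x)|t-s|^{\alpha_0}\;,\qquad
\|\partial_x^k\partial_{\bar x}^\ell\ZZ_{s,t}(x,\bar x)\|_{\bar p/2}\le C(x)C(\bar x)|t-s|^{2\alpha_0}
\]
for $|k|,|\ell|\le4$ and almost all $x,\bar x$. Then the family is tight in $\Cr^\alpha$ for $\frac13<\alpha<\alpha_0-1/\bar p$.
If only the first bound is assumed, the paths $Z$ are tight in $\CC^\alpha([0,T],\CB)$.
\end{lemma}

\begin{proof}
Since $\bar p/2\ge q$, Minkowski's inequality gives
\[
\bigl\|\,\|Z_{s,t}\|_{\hat\CB}\bigr\|_{\bar p}\lesssim|t-s|^{\alpha_0}\;,\qquad
\bigl\|\,\|\ZZ_{s,t}\|_{\hat\CB_2}\bigr\|_{\bar p/2}\lesssim|t-s|^{2\alpha_0}\;.
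\]
Choose $\alpha'\in(\alpha,\alpha_0-1/\bar p)$. By Kolmogorov's criterion for rough paths \cite[Thm~3.1]{FH}, the H\"older norms of orders
$\alpha'$ and $2\alpha'$, taken in $\hat\CB$ and $\hat\CB_2$, are bounded in $L^{\bar p}$ and $L^{\bar p/2}$ uniformly over the family.
A set on which these norms are bounded is relatively compact for uniform convergence in $\CB\oplus\CB_2$ by the Arzel\`a--Ascoli theorem,
and hence in $\Cr^\alpha$ by interpolation. The last statement is proved in the same way.
\end{proof}

\end{document}
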